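\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}

\title{Simple Auctions with Only Optimal Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roughgarden (FOCS 2014) showed that communication lower bounds for welfare maximization force every simple combinatorial auction to have inefficient \emph{approximate} Nash equilibria. Whether the same is true of \emph{exact} Nash equilibria was left open. We show that it is not. Our results are the following.
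\begin{itemize}
\item We give a deterministic sealed-bid auction for $n\ge3$ bidders and $m$ items, the \emph{propose-and-bet (PB)} auction, with bids of $O(m\log n)$ bits and payments of size $O(n)$. For arbitrary valuations with values on a known grid in $[0,1]$, every mixed Nash equilibrium selects a welfare-maximizing allocation with probability~1.
\item We show that the barrier for approximate equilibria depends on payments being bounded. With exponentially large stakes, every $\eps$-coarse correlated equilibrium of a randomized version of the auction is within $n^2\eps$ of optimal.
\item We prove that a barrier for exact equilibria does hold under incomplete information. With independent private subadditive valuations, no simple auction can guarantee a constant fraction above $1/2$ of the optimal welfare, even at its best Bayes-Nash equilibrium.
\end{itemize}
\end{abstract}

\section{Introduction}

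\subsection{The Price of Anarchy of Simple Auctions}

A bidder in a combinatorial auction has a value for each of the $2^m$ bundles of $m$ items. Practical auctions ask for far less information than this. Simultaneous first-price auctions, for example, ask for one number per item. Bidders in such an auction cannot report their valuations, and so the auction is judged by its equilibria. Its \emph{price of anarchy} is the worst-case fraction of the optimal welfare that an equilibrium attains. For simultaneous first-price auctions this fraction is $1-1/e$ with submodular valuations and $1/2$ with subadditive ones \cite{ST13,FFGL13,CKST16}.

Could some other simple auction do better? Roughgarden \cite{R14} gave a general method for proving that none can. Call an auction \emph{simple} if its bids have length subexponential in $m$. If all equilibria of an auction are near-optimal, then an equilibrium with low welfare proves that the optimal welfare is low. Each bidder can check its part of this proof using only its own valuation. An equilibrium with a short description is therefore a short certificate, and lower bounds in nondeterministic communication complexity rule such certificates out. The method shows that no simple auction beats $1/2$ for subadditive valuations, and that none guarantees any constant for general valuations.

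\subsection{Exact and Approximate Equilibria}

This argument needs an equilibrium with a short description. It gets one by sampling \cite{LMM03}, which yields only an approximate equilibrium. Its conclusion is therefore that every simple auction has a bad $\eps$-Nash equilibrium, for inverse-polynomial $\eps$. The price of anarchy, however, is defined by exact equilibria, and these form a smaller set. Roughgarden poses the extension to exact Nash equilibria as an open question in \cite[Section 7.5.2]{R16} and again in \cite[Section 2.3.4]{R20}.

The available evidence favored a positive answer. For simultaneous first-price auctions and related formats, explicit exact equilibria attain the known bounds \cite{CKST16}. Moreover, the standard proofs of welfare guarantees apply equally to exact and approximate equilibria, and so they cannot separate the two.

\subsection{Our Contributions}

We answer the question in the negative. A counterexample has to overcome three difficulties:
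\begin{itemize}
\item The prices that support an optimal allocation can require exponentially many numbers \cite{NS06}, and no bid can contain them.
\item The guarantee must cover every mixed equilibrium of a finite game, including those in which the bidders fail to coordinate.
\item To satisfy the hypotheses of the barrier theorem, the auction should use only bounded payments and no randomness of its own.
\end{itemize}

Our approach resembles an idea of Garimidi, Heimbach, and Roughgarden \cite{GHR25}, who study blockchain protocols in which several producers propose blocks at once. They give every proposer an equal share of the total fees, so that all proposers maximize the same objective. They then bound the equilibrium welfare through a smoothness inequality with randomized deviations.

In our auction, every bidder proposes an allocation. We would like to charge prices that leave each proposer an equal share of the welfare of its proposal. The auctioneer cannot learn these prices, but it does not have to. We let the bidders place side bets on each other's proposals. A single bet is short, while a \emph{distribution} over bets can express exponentially many prices. The equal-share prices appear only in the randomized deviation used in the analysis. This leads to the following results:
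\begin{itemize}
\item The PB auction is deterministic, has short bids and bounded payments, never runs a deficit, and lets every bidder guarantee itself nonnegative expected utility (Proposition~\ref{p:simple}). All of its Nash equilibria are welfare-optimal (Theorem~\ref{t:main}). For general valuations, the best guarantee of a simple auction with bounded payments is thus $1$ for exact equilibria, against at most about $1/n$ for approximate ones.
\item If the auctioneer may randomize, the guarantee extends to correlated equilibria and tolerates exponentially small errors (Corollary~\ref{c:lottery}). If it may also use large stakes, the guarantee extends to coarse correlated equilibria, inverse-polynomial errors, and real-valued valuations (Corollary~\ref{c:stakes}).
\item No such result is possible when valuations are private, even if they are independent (Theorem~\ref{t:bayes}).
\end{itemize}
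The PB auction is meant as a counterexample and not as a practical design. It needs at least three bidders, and it moves money between them. We do not know whether both of these features can be avoided while keeping participation voluntary.

\subsection{Related Work}

\paragraph{Welfare at equilibrium.}
Smoothness arguments were formalized by Roughgarden \cite{R15} and developed for auctions by Syrgkanis and Tardos \cite{ST13}; see \cite{RST17} for a survey. Lower bounds for exact equilibria are known for restricted families of mechanisms, including bid-dependent item auctions \cite{CKST16} and scale-free mechanisms for divisible resources \cite{CST16}. Our main theorem shows that some such restriction is necessary.

\paragraph{Communication in auctions.}
The lower bounds used in \cite{R14} go back to Nisan \cite{N02} and to Nisan and Segal \cite{NS06}. Dobzinski, Nisan, and Oren \cite{DNO14} prove lower bounds for simultaneous protocols, and Braverman, Mao, and Weinberg \cite{BMW16} use bounds of this type to limit the price of anarchy and the price of stability. Theorem~\ref{t:bayes} follows their approach and uses Nisan's set system.

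\paragraph{Implementation theory.}
Several parts of our auction are classical. Hurwicz \cite{H79} and Walker \cite{W81} implement Lindahl allocations in pure Nash equilibrium by arranging the agents in a cycle and letting two neighbors set each agent's price. Our bets have the same cyclic form. Applied directly to $m$ items, such a mechanism needs a price for every allocation. Abreu and Matsushima \cite{AM92} give each agent a small probability of controlling the outcome and use fines to control the rest, and we do the same. Chen et al.\ \cite{CKSX22} obtain exact implementation in mixed equilibria with finite mechanisms and transfers. Messages in the last two works describe entire preference profiles, so these mechanisms are not simple. Finally, having players generate randomness by adding their private numbers is the jointly controlled lottery of \cite{AM95}.

\section{The Model}

This section specifies the bidders, the auctions, the equilibrium concepts, and the welfare benchmark.

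\subsection{The Players}

There are $n$ bidders and $m\ge1$ items. An \emph{allocation} $x=(S_1,\ldots,S_n)$ is a list of disjoint bundles. We write $X$ for the set of allocations, $D=|X|=(n+1)^m$ for their number, and $\bot$ for the allocation in which every bundle is empty.

Bidder $i$ has a valuation $v_i$ that maps bundles to $[0,1]$, with $v_i(\emptyset)=0$. We write $v_i(x)$ for $v_i(S_i)$. A valuation is \emph{subadditive} if $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S$ and $T$. It is \emph{$\delta$-discrete}, for a rational $\delta\in(0,1]$, if all its values are integer multiples of $\delta$. After rescaling, this is the usual assumption that values are bounded integers. Our positive results assume no other structure.

\subsection{The Game}

An \emph{auction} gives each bidder a finite set of bids. Bids are submitted simultaneously, and the auction maps them to an allocation and a payment for each bidder. A negative payment is money received. A bidder's utility is its value minus its payment.

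An auction has \emph{$L$-bit bids} if each bidder has at most $2^L$ bids. A family of auctions is \emph{simple} if $L=2^{o(m)}$ for each fixed $n$. An auction is \emph{weakly budget-balanced} if the payments always have a nonnegative sum. It is \emph{voluntary} if each bidder has a mixed strategy whose expected payment is zero whatever the others do.

\subsection{Equilibria}

Unless stated otherwise, the valuations are known to the bidders but not to the auctioneer. This is the setting of \cite{R14}.

A distribution over bid profiles is an \emph{$\eps$-coarse correlated equilibrium} if no bidder gains more than $\eps$ in expectation by switching to a fixed bid. It is an \emph{$\eps$-correlated equilibrium} if the same holds when the new bid may depend on the bidder's old bid. It is an \emph{$\eps$-Nash equilibrium} if, in addition, the bids are independent. A \emph{Nash equilibrium} is the case $\eps=0$. One always exists, because the game is finite.

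\subsection{Welfare Guarantees}

The \emph{welfare} of an allocation is $W(x)=\sum_i v_i(x)$, and $\OPT=\max_x W(x)$. The \emph{price of anarchy} of an auction, for a class of valuations and an equilibrium concept, is the largest $\alpha\le 1$ such that every equilibrium, for every profile from the class, has expected welfare at least $\alpha\cdot\OPT$.

\section{PB: A Simple and Welfare-Optimal Auction}\label{s:main}

\subsection{What Is Ruled Out?}

Two negative results limit what a simple auction can achieve. The first is the barrier for approximate equilibria. We state it for comparison and do not use it in our proofs.

\begin{theorem}[Roughgarden \cite{R14,R16}]\label{t:barrier}
Fix a class of valuations, a threshold $W^*$, and $\alpha<1$. Suppose that every nondeterministic protocol that certifies $\OPT\le\alpha W^*$, under the promise that otherwise $\OPT\ge W^*$, needs communication exponential in $m$. Then, for every simple auction with polynomially bounded payments and every inverse-polynomial $\eps$, the price of anarchy of $\eps$-Nash equilibria is at most $\alpha+o(1)$.
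\end{theorem}

For each fixed $n\ge 2$, the hypothesis holds with $\alpha=1/n$ for monotone valuations with values in $\{0,1\}$. It holds with $\alpha=(n+1)/2n$ for subadditive valuations with values in $\{0,\frac12,1\}$ \cite{N02,R16}. Both classes are $\frac12$-discrete.

The second result concerns private valuations. Here the valuations are drawn from a prior, and a \emph{bidding strategy} maps a bidder's own valuation to a distribution over bids.

\begin{theorem}[A Barrier for Private Valuations]\label{t:bayes}
Let $n\ge2$, suppose that $t=\lfloor e^{m/(2n^2)}/n\rfloor\ge2$, and let $\gamma=n^2(L+2)\,t^{-1/(8n)}$. There are two product priors, each with $\E[\OPT]\ge n(1-e^{-\sqrt t})$, such that for every (possibly randomized) auction with $L$-bit bids and all bidding strategies:
\begin{enumerate}
\item under the first prior, which is on monotone $\{0,1\}$-valued valuations, the expected welfare is at most $1+\gamma$;
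\item under the second prior, which is on subadditive valuations, it is at most $(n+1+\gamma)/2$.
\end{enumerate}
\end{theorem}

For a simple auction, $\gamma\to0$ as $m\to\infty$. The fractions $1/n$ and $(n+1)/2n$ therefore bound every exact Bayes-Nash equilibrium, whatever the size of the payments. In the proof, each bidder likes a sparse random subset of an exponentially long list of partitions. Some partition is liked by everyone, but short simultaneous messages rarely identify one that even two bidders like. The details are in Appendix~\ref{a:bayes}.

The case that remains is that of exact equilibria with complete information. We now show that no welfare has to be lost there.

\subsection{The PB Auction}\label{ss:pb}

Fix $n\ge3$ and $\delta$. Bidder indices are taken modulo $n$. Set
\[
N=nD,\qquad \eta=1/N,\qquad K=1.
\]
Read an allocation as an $m$-digit number in base $n+1$, with digit $0$ for an unallocated item, and let $\#x\in\{0,\ldots,D-1\}$ be this number. Define a tie-breaking function by
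\[
\tau(\bot)=0,\qquad \tau(x)=\frac\delta2\Bigl(1+\frac{\#x}{D}\Bigr)\quad\text{for }x\ne\bot .
\]
This function is injective, and $\delta/2\le\tau(x)<\delta$ for $x\ne\bot$.

\paragraph{Bids.}
Every bidder $i$ submits a \emph{proposal} $x_i\in X$ and a \emph{bet} $(z_i,\sigma_i)$, where $z_i\in X\setminus\{\bot\}$ and $\sigma_i\in\{-1,0,1\}$. Bidder 2 also submits a \emph{vote} $y\in X$. Each of bidders 1 and 2 also submits a \emph{seed} $s_i\in\Z_N$ and a \emph{guess} of the other's seed.

\paragraph{Allocation rule.}
Let $r=s_1+s_2\bmod N$. If $r\in\{1,\ldots,n\}$, the allocation is the proposal $x_r$. Otherwise it is the vote $y$.

\paragraph{Payment rule.}
There are four kinds of payments. All are made whichever allocation is selected.
\begin{enumerate}
\item \emph{Bets.} If $x_{i+1}=z_i$, then bidder $i+1$ pays $\sigma_iK$ to bidder $i$. If $x_{i+2}=z_i$, then bidder $i$ pays $\sigma_iK$ to bidder $i+2$.
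\item \emph{Fee.} Bidder 1 pays $\eta\,\tau(x_1)$ to the auctioneer.
\item \emph{Vote.} A vote for $\bot$ carries no payment. If $y\neq\bot$, then bidder 2 receives $\eta\delta/2$ from the auctioneer when $y=x_1$, and pays the auctioneer $2$ when $y\ne x_1$.
\item \emph{Guesses.} A bidder whose seed is guessed correctly pays $3n$ to the guesser.
\end{enumerate}

\begin{prop}[PB Is Simple]\label{p:simple}
The PB auction is deterministic, has $O(m\log n)$-bit bids, and runs in polynomial time. Every payment has absolute value at most $3n+5$. The auction is weakly budget-balanced and voluntary.
\end{prop}

\begin{proof}
A bid contains at most three allocations, one sign, and two elements of $\Z_N$, and the rules use only comparisons and arithmetic on them. In absolute value, the bets contribute at most $3$ to a bidder's payment, the fee or the vote at most $2$, and the guesses at most $3n$.

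Bets and guesses are transfers between bidders. The auctioneer pays out only when $y=x_1\ne\bot$, and in that case it collects a fee of at least $\eta\delta/2$.

Finally, suppose that a bidder proposes $\bot$ and sets $\sigma_i=0$. Where applicable, it also votes for $\bot$ and picks its seed and its guess uniformly. Only the guesses then affect its payment. In expectation it pays $3n/N$ for them and receives $3n/N$.
\end{proof}

\subsection{An Optimal Welfare Guarantee for PB}

\begin{theorem}[PB Has Only Optimal Equilibria]\label{t:main}
For every $n\ge3$ and every profile of $\delta$-discrete valuations, every Nash equilibrium of the PB auction selects a welfare-maximizing allocation with probability $1$.
\end{theorem}

In particular, Theorem~\ref{t:barrier} is false for exact Nash equilibria. For both classes listed after it, the PB auction with $\delta=\frac12$ satisfies its hypotheses and has price of anarchy $1$.

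The proof has three steps. First we show that the seeds form a fair lottery, so that each proposal is selected with probability exactly $\eta$. Next we use equal sharing to prove a smoothness identity for the proposals and bets. Finally, the identity forces all proposals to be optimal, and the vote follows them.

\paragraph{The seeds form a fair lottery.}
Bidders 1 and 2 care which proposal is selected, so they may want to bias $r$. The guesses prevent any bias at all.

\begin{lemma}\label{l:seeds}
In every Nash equilibrium and for every bidder $i$, the number $r$ is uniform on $\Z_N$ and independent of the bid of $i$.
\end{lemma}

\begin{proof}
For $j\in\{1,2\}$, let $M_j=\max_s\Prob[s_j=s]\ge1/N$. We assume that $M_1\ge M_2$; the other case is the same with the two bidders exchanged. Let $A=\{s:\Prob[s_1=s]=M_1\}$, so that $|A|\le1/M_1$.

The guess of bidder 2 affects only the transfer for that guess, and $s_1$ is independent of bidder 2's bid. Hence the guess lies in $A$ with probability 1. Some $s\in A$ is therefore guessed with probability at least $1/|A|\ge M_1$.

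Suppose that there is some $s'\in\Z_N\setminus A$. Take a bid in the support of bidder 1's strategy whose seed is $s$, and change only the seed, to $s'$. Since $s'$ is never guessed, the expected payment of bidder 1 falls by at least $3nM_1$. The allocation can change only if $s+s_2$ or $s'+s_2$ lies in $\{1,\ldots,n\}$ modulo $N$, which has probability at most $2nM_2$. Values lie in $[0,1]$, so the expected utility of bidder 1 rises by at least $3nM_1-2nM_2>0$. This contradicts the equilibrium condition.

Thus $A=\Z_N$. It follows that $M_2\le M_1=1/N$, and both seeds are uniform. Given $i$, choose $j\in\{1,2\}$ with $j\ne i$. The seed $s_j$ is uniform and independent of the bids of all bidders other than $j$. Conditioned on those bids, $r$ is uniform.
\end{proof}

\paragraph{Equal sharing through bets.}
Identify the bet of bidder $i$ with the function $\beta_i(x)=K\sigma_i\one[x=z_i]$ on $X$. As a proposer, bidder $i$ pays $P_i(x_i)$, and as a bettor it receives $R_i$, where
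\[
P_i(x)=\beta_{i-1}(x)-\beta_{i-2}(x),\qquad R_i=\beta_i(x_{i+1})-\beta_i(x_{i+2}).
\]
Because $n\ge3$, the function $P_i$ does not depend on the bet of $i$, and $R_i$ does not depend on the proposal of $i$. Reindexing the sums gives
\begin{equation}\label{e:balance}
\sum_iP_i(x)=0\ \text{ for every }x\in X,\qquad\text{and}\qquad \sum_iR_i=\sum_iP_i(x_i).
\end{equation}
We state the next lemma for general $\eta$ and $K$, since we use it again in Section~\ref{ss:var}.

\begin{lemma}[Equal-Sharing Identity]\label{l:share}
Let $n\ge3$, $\eta>0$, and $K\ge\eta nD$. Let $f_1,\ldots,f_n:X\to[-1,1]$ vanish at $\bot$, and let $F=\sum_if_i$. For a profile of proposals and bets, define
\[
g_i=\eta f_i(x_i)-P_i(x_i)+R_i .
\]
There are distributions $B_1,\ldots,B_n$ over bets with the following property. Fix any $x^*\in X$ and any profile. Let $\Delta_i$ be the expected change in $g_i$ when bidder $i$ alone switches to the proposal $x^*$ and a bet drawn from $B_i$. Then
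\begin{equation}\label{e:share}
\sum_i\Delta_i=\frac\eta n\sum_{i}\bigl(F(x^*)-F(x_i)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $0\le j\le n$, let
\[
T_j=\sum_{l=1}^j\Bigl(f_l-\frac Fn\Bigr)=\Bigl(1-\frac jn\Bigr)\sum_{l\le j}f_l-\frac jn\sum_{l>j}f_l .
\]
We have $T_0=T_n=0$, so $T_j$ is well defined for $j$ modulo $n$. Also $T_j(\bot)=0$ and $|T_j(x)|\le2j(n-j)/n\le n$.

For each $x\ne\bot$, let $B_i$ choose the bet $(x,\operatorname{sign}T_{i+1}(x))$ with probability $\eta|T_{i+1}(x)|/K$. These probabilities sum to at most $\eta nD/K\le1$. With the remaining probability, $B_i$ chooses a bet with sign $0$. A bet $\beta_i^*$ drawn from $B_i$ then satisfies $\E[\beta_i^*(x)]=\eta T_{i+1}(x)$ for every $x\in X$.

Let $R_i^*$ be the expected amount that this bet receives against the given proposals of the other bidders. Then
\begin{equation}\label{e:receipts}
\sum_iR_i^*=\eta\sum_i\bigl(T_{i+1}(x_{i+1})-T_{i+1}(x_{i+2})\bigr)
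=\eta\sum_j\bigl(T_j-T_{j-1}\bigr)(x_j)
=\eta\sum_j\Bigl(f_j(x_j)-\frac{F(x_j)}n\Bigr).
\end{equation}
In words, these bets charge each proposer the difference between its own value for its proposal and an equal share of the total.

By definition,
\[
\Delta_i=\bigl(\eta f_i(x^*)-P_i(x^*)+R_i^*\bigr)-\bigl(\eta f_i(x_i)-P_i(x_i)+R_i\bigr).
\]
Sum over $i$. By \eqref{e:balance}, the terms $P_i(x^*)$ sum to zero, and the terms $P_i(x_i)$ cancel the terms $R_i$. What remains is $\eta F(x^*)-\eta\sum_if_i(x_i)+\sum_iR_i^*$. Substituting \eqref{e:receipts} gives \eqref{e:share}.
\end{proof}

\paragraph{From proposals to the allocation.}
We now combine the two lemmas.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $f_1=v_1-\tau$, and let $f_i=v_i$ for $i\ne1$. These functions take values in $[-1,1]$ and vanish at $\bot$, and their sum is $F=W-\tau$. The values of $W$ are multiples of $\delta$, while $\tau$ is injective with values in $[0,\delta)$. Hence $F$ is injective, and its unique maximizer $x^*$ also maximizes $W$. Since $K=1=\eta nD$, Lemma~\ref{l:share} applies.

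Fix a Nash equilibrium. Let bidder $i$ deviate by replacing its proposal with $x^*$ and its bet with an independent draw from $B_i$, keeping the rest of its bid. The allocation changes only when $r=i$. By Lemma~\ref{l:seeds}, the expected value of bidder $i$ changes by
\[
\E\bigl[\one[r=i]\,(v_i(x^*)-v_i(x_i))\bigr]=\eta\,\E[v_i(x^*)-v_i(x_i)].
\]
Its payment changes only through the bets and, if $i=1$, the fee. (The payment for the vote depends on $x_1$, but it is borne by bidder 2.) The expected gain from the deviation is therefore exactly $\E[\Delta_i]$. No such gain is positive, so \eqref{e:share} gives
\[
\sum_i\E\bigl[F(x^*)-F(x_i)\bigr]\le0 .
\]
Since $x^*$ is the unique maximizer of $F$, every proposal equals $x^*$ with probability 1.

Now suppose that some bid in the support of bidder 2's strategy has a vote $y\ne x^*$. Change only the vote, to $x^*$. If $y\ne\bot$, this saves the fine of $2$ and loses a value of at most $1$. If $y=\bot$, then $x^*\neq\bot$, so the change earns $\eta\delta/2$ and loses no value. In both cases bidder 2 strictly gains, which is impossible. Thus the vote and all the proposals equal $x^*$ with probability 1, and the allocation is $x^*$ for every value of $r$.
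\end{proof}

The proof also shows why there is no conflict with Theorem~\ref{t:barrier}. The incentive in \eqref{e:share} is proportional to $\eta$, which is exponentially small. An exact equilibrium must respond to it, but an $\eps$-equilibrium with inverse-polynomial $\eps$ need not.

\subsection{Stronger Guarantees with a Randomizing Auctioneer}\label{ss:var}

The \emph{lottery version} of the PB auction omits the seeds and the guesses. Instead, the auctioneer draws $r$ uniformly from $\Z_N$ after the bids are submitted. The guarantee then no longer needs independent bids.

\begin{corollary}[Correlated Equilibria]\label{c:lottery}
For $n\ge3$ and $\delta$-discrete valuations, every $\eps$-correlated equilibrium of the lottery version selects a welfare-maximizing allocation with probability at least $1-22\,n^4D^3\eps/\delta^2$.
\end{corollary}

\begin{proof}
Use the same $F$, $x^*$, and deviations as above. The deviation of bidder $i$ again gains $\E[\Delta_i]$, which is now at most $\eps$. The values of $F$ are distinct multiples of $\delta/(2D)$. By \eqref{e:share}, the probability that some proposal differs from $x^*$ is therefore at most
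\[
\pi:=\frac{2D}{\delta}\cdot\frac{n^2\eps}{\eta}=\frac{2n^3D^2\eps}{\delta}.
\]
Let $q$ be the probability that all proposals equal $x^*$ but the vote does not. Suppose that bidder 2 always changes its vote to $x^*$. On this event it gains at least $\eta\delta/2$. When some proposal differs from $x^*$ it loses at most $4$, and otherwise nothing changes. Hence $q\eta\delta/2-4\pi\le\eps\le\pi$, and so $q\le10nD\pi/\delta$. The allocation differs from $x^*$ with probability at most $\pi+q\le11nD\pi/\delta$.
\end{proof}

The \emph{high-stakes version} keeps only the proposals and the bets. It sets $K=D$ and selects one of the $n$ proposals uniformly at random. Its bids still have $O(m\log n)$ bits, and its payments always sum to zero.

\begin{corollary}[Coarse Correlated Equilibria]\label{c:stakes}
For $n\ge3$ and arbitrary valuations with values in $[0,1]$, every $\eps$-coarse correlated equilibrium of the high-stakes version has expected welfare at least $\OPT-n^2\eps$.
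\end{corollary}

\begin{proof}
Apply Lemma~\ref{l:share} with $\eta=1/n$, $f_i=v_i$, and any welfare-maximizing $x^*$. Averaged over the auctioneer's choice, the utility of bidder $i$ is $g_i+\frac1n\sum_{j\ne i}v_i(x_j)$, and the second term does not depend on its bid. The deviation in the lemma replaces the whole bid by an independent draw, so $\E[\Delta_i]\le\eps$. The expected welfare is $\frac1n\sum_i\E[W(x_i)]$. By \eqref{e:share}, it falls short of $\OPT$ by $n\sum_i\E[\Delta_i]\le n^2\eps$.
\end{proof}

Short bids alone thus do not force any loss of welfare under complete information. The barrier of Theorem~\ref{t:barrier} also needs a limit on the ratio between the largest payment and the smallest gain to which bidders respond.

\appendix

\section{Supplementary Material for Section~\ref{s:main}}

\subsection{Review of Nisan's Set System}

\begin{lemma}[Nisan \cite{N02}]\label{l:nisan}
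Let $t\le e^{m/(2n^2)}/n$. There are $t$ partitions $(A_1^k,\ldots,A_n^k)$ of the items, for $k=1,\ldots,t$, such that $A_i^k\cap A_j^l\ne\emptyset$ whenever $i\ne j$ and $k\ne l$.
\end{lemma}

\begin{proof}
In each partition, assign each item to a uniformly random part, with all choices independent. For $k\ne l$, the sets $A_i^k$ and $A_j^l$ are disjoint with probability $(1-1/n^2)^m\le e^{-m/n^2}$. There are fewer than $n^2t^2\le e^{m/n^2}$ relevant choices of $(i,j,k,l)$, so a union bound completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t:bayes}}\label{a:bayes}

\paragraph{The priors.}
Take the partitions of Lemma~\ref{l:nisan}. All their parts are nonempty, because $n,t\ge2$. Let $\rho=t^{-1/(2n)}$. Each bidder $i$ independently draws a set $Z_i\subseteq\{1,\ldots,t\}$ that contains each index independently with probability $\rho$. A bundle $S$ \emph{satisfies} bidder $i$ if $S\supseteq A_i^k$ for some $k\in Z_i$.

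Under the first prior, $v_i(S)$ is $1$ if $S$ satisfies $i$ and $0$ otherwise. Under the second, $v_i(S)$ is $1$ if $S$ satisfies $i$, and $\frac12$ for every other nonempty $S$. The second valuation is subadditive, since all nonempty bundles have values in $[\frac12,1]$.

If some index lies in every $Z_i$, then $\OPT=n$ under both priors. This fails with probability $(1-\rho^n)^t\le e^{-\sqrt t}$. If an allocation satisfies $s$ bidders, then its welfare is $s$ under the first prior and at most $(n+s)/2$ under the second. It remains to show that $\E[s]\le1+\gamma$. Since $s\le1+\binom s2$, it is enough to show that any two bidders $i\ne j$ are both satisfied with probability at most $(L+2)\rho^{1/4}$.

\paragraph{Satisfying two bidders.}
Fix the auction and the bidding strategies. Let $b_i$ be the bid of $i$, and let $q_i(k)=\Prob[k\in Z_i\mid b_i]$. The bundles of $i$ and $j$ are disjoint. If they contain $A_i^k$ and $A_j^l$ respectively, then $k=l$ by Lemma~\ref{l:nisan}. An allocation therefore determines at most one index $k$ through which both bidders can be satisfied.

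The pairs $(Z_h,b_h)$ are independent across bidders $h$, and independent of the auction's randomness. Conditioned on all the bids and on that randomness, $k$ thus lies in $Z_i\cap Z_j$ with probability $q_i(k)q_j(k)$. Let $\theta=2\rho^{1/4}$ and $H_i=\{k:q_i(k)\ge\theta\}$. Then
\begin{equation}\label{e:pair}
\Prob[\text{$i$ and $j$ are both satisfied}]\le\E\Bigl[\max_kq_i(k)q_j(k)\Bigr]\le\theta+\Prob[H_i\cap H_j\ne\emptyset].
\end{equation}

\paragraph{Short bids reveal few indices.}
We measure mutual information in nats. The indicators $\one[k\in Z_i]$ are independent, so the chain rule and Pinsker's inequality give
\[
L\ge I(Z_i;b_i)\ge\sum_kI(\one[k\in Z_i];b_i)\ge2\sum_k\E\bigl[(q_i(k)-\rho)^2\bigr]\ge\frac{\theta^2}2\,\E|H_i| ,
\]
where the last step uses $\theta\ge2\rho$. Also $\E[q_j(k)]=\rho$, so Markov's inequality gives $\Prob[k\in H_j]\le\rho/\theta$ for every $k$. The sets $H_i$ and $H_j$ are independent, and hence
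\[
\Prob[H_i\cap H_j\ne\emptyset]\le\sum_k\Prob[k\in H_i]\,\Prob[k\in H_j]\le\frac{2L}{\theta^2}\cdot\frac\rho\theta=\frac L4\,\rho^{1/4}.
\]
The right-hand side of \eqref{e:pair} is therefore at most $(L+2)\rho^{1/4}=(L+2)\,t^{-1/(8n)}$, as required. \qed

\end{document}
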